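\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\bu}{\mathbf u}
\newcommand{\bq}{\mathbf q}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\newcommand{\bp}{\boldsymbol\phi}
\newcommand{\E}{\mathcal E}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Rarefaction waves for the incompressible Euler equations]{Rarefaction waves for the incompressible Euler equations: wall layers and round jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
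Long waves on a shear layer attached to a wall, or on a round jet, formally obey the inviscid Burgers equation. Existing justifications of such hydrostatic approximations to the incompressible Euler equations require smooth solutions, well prepared data and a bounded time interval. We consider rarefaction waves on any convex profile of finite thickness, in the half-plane and for axisymmetric flow in $\R^3$, and prove that the Euler solution stays within a bounded $L^2$ distance of the wave for all time. The wave may have any strength and may border on fluid at rest. The initial vorticity may be perturbed by any bounded function with bounded support. It follows that the solution of the Riemann problem becomes self-similar as $t\to\infty$; for instance, a semi-infinite vortex patch on a wall tends to a wedge. We also obtain the hydrostatic limit to expansive simple waves uniformly on $0\le t<\infty$, with the optimal rate for Riemann data.
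\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the large time behavior and the hydrostatic limit of ideal incompressible flow in two geometries. The first is the half-plane $\Pi=\{(x,y):y>0\}$, where the velocity $\bu=(u,v)$ and the pressure $P$ satisfy
\begin{equation}\label{euler}
\bu_t+\bu\cdot\nabla\bu+\nabla P=0,\qquad \operatorname{div}\bu=0,\qquad v|_{y=0}=0 .
\end{equation}
The vorticity occupies a layer along the wall, and the fluid far from the wall is at rest. The equations are invariant under a simultaneous dilation of space and time. Hence a layer of thickness $\eps$, written in the stretched normal variable, has the form
\begin{equation}\label{scale}
\bu^\eps(t,x,y)=\bu(t/\eps,x/\eps,y),
\end{equation}
where $\bu$ is a solution with a layer of thickness one. As $\eps\to0$, the pair $(u^\eps,v^\eps/\eps)$ formally tends to a solution of the hydrostatic, or inviscid Prandtl, system
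\begin{equation}\label{hydro}
u_t+uu_x+\tilde vu_y=0,\qquad u_x+\tilde v_y=0,\qquad \tilde v|_{y=0}=0,\qquad u|_{y=\infty}=0 .
\end{equation}
Each decreasing profile $U$ generates simple waves of \eqref{hydro}. Indeed, $u=U(y+a(t,x))$ is a solution when $a_t+U(a)a_x=0$, and then the wall velocity $W=U(a)$ solves the Burgers equation
\begin{equation}\label{burgers}
W_t+WW_x=0,\qquad W|_{t=0}=W_0 .
\end{equation}
If $W_0$ is nondecreasing, no shock forms. In particular, an upward jump produces a centered rarefaction wave. The question addressed here is whether the solutions of \eqref{euler} follow these waves for all time. There is no viscosity to damp the disturbance created by the jump, and the vorticity may roll up, form filaments or leave the wall.

We first recall what is known about the hydrostatic limit. In a thin channel, Grenier \cite{Gr99} and Brenier \cite{Br03} justified it for smooth solutions with strictly convex profiles, and Masmoudi--Wong \cite{MW} developed the corresponding $H^s$ theory. Grenier \cite{Gr00} studied the stability of smooth boundary layers of the Euler equations. In these works the data are well prepared, and the estimates hold on a bounded time interval on which the limit is smooth. Smooth solutions of \eqref{hydro} can break down in finite time, see Hong--Hunter \cite{HH}. For layers of uniform vorticity, the evolution of the edge of the layer and its long-wave description have been studied formally and numerically by Pullin \cite{Pu} and Stern--Pratt \cite{SP}, and for coastal currents by Jamshidi--Johnson \cite{JJ}.

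As for large times, Arnold's method \cite{Ar} gives Lyapunov stability of convex shear flows. Choi--Jeong--Lim \cite{CJL} proved such stability for the profiles considered below, in the $x$-periodic setting. Asymptotic stability of shear flows is known for small periodic Gevrey perturbations by Bedrossian--Masmoudi \cite{BM}, Ionescu--Jia \cite{IJ} and Masmoudi--Zhao \cite{MZ}. Recently Guo--Luo \cite{GL1,GL2} obtained it in the infinite channel for perturbations of the vorticity that are small in $L^\infty$. Much less is known for large data. Elgindi--Murray--Said \cite{EMS} proved relaxation in a class of scale-invariant solutions. Iftimie--Lopes Filho--Nussenzveig Lopes \cite{ILL} described the self-similar limit of nonnegative compactly supported vorticity in the half-plane, assuming that this limit exists.

We are not aware of an earlier proof that a rarefaction wave is the large time limit of solutions to \eqref{euler}, or of a justification of the hydrostatic limit for discontinuous waves or uniformly in time. We prove both, with no smallness assumption on the wave and with no smallness or sign assumption on the perturbation. The two end states are translates of one convex profile. General pairs of end states are not treated.

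The second geometry is axisymmetric flow without swirl in $\R^3$. Let $x$ be the coordinate along the axis, $r$ the distance to the axis, and $(u,v)$ the axial and radial velocities. A slender jet in fluid at rest again leads to \eqref{hydro}, now with $y=r^2/2$ and $\tilde v=rv/\eps$, and $W$ is the velocity on the axis. In a thin tube, Strain--Wong \cite{SW} justified the analogous limit locally in time, for smooth profiles that are strictly convex in $r^2$. Our results for jets are the same as for wall layers.

It is convenient to write the two problems in a common form. Set
\[
r=y,\quad \kappa=1\quad\text{(planar case)},\qquad\qquad y=r^2/2,\quad \kappa=r\quad\text{(axisymmetric case)} .
\]
Then $dx\,dy$ is the volume element, up to a factor $2\pi$ in the second case. Write
\[
\nabla g=(g_x,\kappa g_y),\qquad \nabla^\perp g=(g_y,-g_x/\kappa),\qquad \om=v_x/\kappa-u_y,\qquad u^b=u|_{y=0}.
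\]
We call $\om$ the vorticity of $\bu$; in the axisymmetric case $\operatorname{curl}\bu=r\om e_\theta$. The Euler equations become
\begin{equation}\label{vort}
\om_t+\bu\cdot\nabla\om=0,\qquad \bu=B\om ,
\end{equation}
where $B$ is the Biot--Savart operator of the half-plane, or that of $\R^3$ applied to $r\om e_\theta$. By a \emph{solution} we mean a bounded function $\om$ which vanishes for large $r$, locally uniformly in time, and is constant along the trajectories of $B\om$. For a Lipschitz function $g$ with bounded support, integration by parts gives
\begin{equation}\label{green}
\iint_\Pi g\,\om\,dx\,dy=\int_\R g(x,0)\,u^b\,dx+\iint_\Pi\bu\cdot\nabla^\perp g\,dx\,dy .
\end{equation}

The proof uses a modulated energy--Casimir functional, in the tradition of Arnold \cite{Ar} and Brenier \cite{Br03}. A direct estimate of such a functional contains quadratic terms with coefficient $W_x\sim1/t$, which is not integrable in time. We modulate only the multiplier of the circulation, taking it equal to the local volume flux $\la(t,x)$ of the layer. All quadratic terms of order $1/t$ then add up to the single boundary term
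\[
-\frac12\int_\R\la_x\,(u^b-w)^2\,dx ,
\]
where $w$ is a smoothed version of $W$. This term is nonpositive for an expansive wave, however large the perturbation. It plays the role of the good term in the relative entropy estimate for compressible rarefaction waves \cite{Di}. It comes from a multiplier identity of a type that has been used to study moments of axisymmetric vorticity \cite{CFQ,EY}. The remaining terms are integrable in time once the flow drawn into the layer from outside is included in the ansatz. Smoothed rarefaction waves go back to Matsumura--Nishihara \cite{MN} and Xin \cite{Xin}. We combine the smoothing with a shift in time, and deduce a limit that is uniform in time from a stability estimate in scaled variables, as Huang--Wang--Yang \cite{HWY} did for the compressible Navier--Stokes and Boltzmann equations.

Section 2 constructs the waves and states the results. Wall layers are treated in Section 3 and round jets in Section 4. Section 5 deals with the Riemann problem and the hydrostatic limit.

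\section{Main results}

\subsection{Rarefaction waves}

\subsubsection{Shear profiles}
Let $U\not\equiv0$ be a convex Lipschitz function on $[0,\infty)$ with bounded support. After a change of units we may assume that
\begin{equation}\label{prof}
U\text{ is convex},\qquad U>0\text{ on }[0,1),\qquad U=0\text{ on }[1,\infty),\qquad \Omega:=-U'\le1 .
\end{equation}
Thus $\Omega$ is nonnegative and nonincreasing, and it may have jumps. Put $G(s)=\int_s^\infty U$. For $c\in[0,U(0)]$, define $\alpha(c)\in[0,1]$ by $U(\alpha(c))=c$, and set
\[
U_c(y)=U(y+\alpha(c)),\qquad \Omega_c(y)=\Omega(y+\alpha(c)),\qquad \Lambda(c)=G(\alpha(c)).
\]
The shear flow $U_ce_1$ has vorticity $\Omega_c$, volume flux $\Lambda(c)$, and velocity $c$ at $y=0$. The value $c=0$ corresponds to fluid at rest. Since $\Omega$ is monotone,
\begin{equation}\label{lip}
|U_c-U_{c'}|\le|c-c'|,\qquad \int_0^\infty|\Omega_c-\Omega_{c'}|\,dy=|c-c'| .
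\end{equation}
The simplest example is $U=(1-y)_+$, for which $\Omega_c=\mathbf 1_{\{y<c\}}$. It is a vortex patch in the planar case and a jet with Poiseuille profile in the axisymmetric case.

Let $W_0:\R\to[0,U(0)]$ be a nondecreasing step function with at most $J$ jumps, where $J\ge1$. The entropy solution $W$ of \eqref{burgers} satisfies $W_x=1/t$ on at most $J$ disjoint intervals and $W_x=0$ elsewhere. We consider \eqref{vort} with the initial data
\begin{equation}\label{data}
\om_0(x,y)=\Omega_{W_0(x)}(y)+f(x,y),\qquad f\in L^\infty(\Pi)\text{ with bounded support},
\end{equation}
and we measure the perturbation by the finite quantity
\[
[f]=\|f\|_{L^1(\Pi)}+\|Bf\|_{L^2(\Pi)}^2 .
\]

\subsubsection{Approximate rarefaction waves}
Fix $\rho\in C_c^\infty(-1,1)$ with $\rho\ge0$ and $\int\rho=1$. We shift the time and smooth the volume flux:
\begin{equation}\label{lam}
T=t+J^8,\qquad \sigma=T^{1/3},\qquad \la(t,x)=\int\rho(s)\,\Lambda\big(W(T,x-\sigma s)\big)\,ds .
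\end{equation}
Since $\Lambda$ is continuous and strictly increasing, we can define
\begin{equation}\label{ansatz}
w=\Lambda^{-1}(\la),\qquad a=\alpha(w),\qquad \bar U=U(y+a),\qquad \bar\om=\Omega(y+a),\qquad K=G(y+a).
\end{equation}
The last three functions vanish for $y\ge1$. Moreover $K_y=-\bar U$ and $K|_{y=0}=\la$.

\begin{lemma}\label{wave}
The function $\la$ is smooth, $\la_x$ and $\la_t$ have compact support in $x$, and the following hold with an absolute constant $C$.
\begin{enumerate}
\item $0\le\la_x\le1/T$ and $\int\la_x\,dx\le1/2$.
\item $|\la_t+w\la_x|\le3\sigma T^{-1}\la_x$.
\item For $j=0,1$ and $1\le p\le\infty$,
\[
\|\partial_x^j\la_{xx}\|_{L^p(\R)}+\|\partial_x^j\la_{xt}\|_{L^p(\R)}\le CJT^{-1}\sigma^{-1-j+1/p}.
\]
\item $W(T,x-\sigma)\le w(t,x)\le W(T,x+\sigma)$, and
\[
\|w(0)-W_0\|_{L^1(\R)}+\sup_{t\ge0}\|w(t)-W(t)\|_{L^2(\R)}^2\le CJ^8 .
\]
\end{enumerate}
\end{lemma}

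\begin{proof}
We have $\Lambda'(c)=U(\alpha)/\Omega(\alpha)$ with $\alpha=\alpha(c)$. The number $\alpha+U(\alpha)/\Omega(\alpha)$ is the zero of the tangent to the graph of $U$ at $\alpha$. By convexity it is at most $1$ and is nondecreasing in $\alpha$. Hence
\begin{equation}\label{Lprime}
c\le\Lambda'(c)\le1,\qquad \operatorname{TV}(\Lambda')\le2 .
\end{equation}
Let $m=\Lambda'(W)W_x$, evaluated at time $T$. Then $0\le m\le1/T$ and $\int m\,dx\le G(0)\le1/2$. The total variations of $m$ and $Wm$ are at most $CJ/T$. Differentiating \eqref{lam} gives
\[
\la_x=\int\rho(s)\,m(x-\sigma s)\,ds,\qquad
\la_t=-\int\rho(s)\Big[W(T,x-\sigma s)+\frac{\sigma s}{3T}\Big]m(x-\sigma s)\,ds .
\]
This proves (1), and (3) follows from Young's inequality. Smoothness in $t$ is seen by using $c=W$ as the variable of integration on each fan. The first assertion of (4) follows from the monotonicity of $\Lambda$ and $W$. It gives $|w-W(T,x-\sigma s)|\le2\sigma/T$ for $|s|\le1$, which proves (2).

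The characteristic speeds lie in $[0,1]$. Therefore $w(t,x)$ and $W(t,x)$ both lie between $W(t,x-\sigma-J^8)$ and $W(t,x+\sigma)$. With $L=2\sigma+J^8$, their difference is at most $L$ in $L^1$ and at most $\min\{1,L/t\}$ in $L^\infty$. Considering $t\le J^8$ and $t\ge J^8$ separately, we get $L\min\{1,L/t\}\le CJ^8$. This completes (4).
\end{proof}

\subsection{Main result for wall layers}

\begin{theorem}\label{thmP}
Let $U$ satisfy \eqref{prof}, and let $W_0:\R\to[0,U(0)]$ be a nondecreasing step function with at most $J$ jumps. In the planar case, the problem \eqref{vort}, \eqref{data} has a unique global solution, and for all $t\ge0$ and $H>0$,
\begin{equation}\label{mainP}
\int_0^H\!\!\int_\R\big|\bu(t,x,y)-U_{W(t,x)}(y)e_1\big|^2dx\,dy\le C\Big(J^8+[f]+\frac H{1+t}\Big).
\end{equation}
The constant $C$ is absolute.
\end{theorem}

\begin{remark}
The bound does not depend on $\|f\|_{L^\infty}$, on the support of $f$, or on the sizes and positions of the jumps. The last term in \eqref{mainP} is due to the different volume fluxes of the two end states. The difference is supplied by a potential flow which decays like the inverse of the distance and has infinite energy. Once this flow is subtracted, the estimate holds on all of $\Pi$; see Theorem \ref{redP}.
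\end{remark}

\subsection{Main result for round jets}

\begin{theorem}\label{thmA}
Let $U$ and $W_0$ be as in Theorem \ref{thmP}. In the axisymmetric case, the problem \eqref{vort}, \eqref{data} has a unique global solution, and
\begin{equation}\label{mainA}
\sup_{t\ge0}\big\|\bu(t)-U_{W(t,x)}(r^2/2)\,e_1\big\|_{L^2(\R^3)}^2\le C\big(J^8+[f]\big),
\end{equation}
where $C$ depends only on an upper bound for $\|f\|_{L^\infty}$.
\end{theorem}

\subsection{The Riemann problem and the hydrostatic limit}
The next two theorems hold in both geometries. In them, $H$ is any finite number in the planar case, and $H=\infty$ in the axisymmetric case.

\begin{theorem}\label{thmR}
Let $0\le w_-<w_+\le U(0)$, let $W_0=w_\pm$ for $\pm x>0$, and set $w^R(\xi)=\min\{\max\{\xi,w_-\},w_+\}$. For every $f$, the solution of \eqref{vort}, \eqref{data} has the following properties.
\begin{enumerate}
\item There is a constant $C$ such that, for all $t>0$,
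\[
\int_0^H\!\!\int_\R\big|\bu(t,t\xi,y)-U_{w^R(\xi)}(y)e_1\big|^2d\xi\,dy\le\frac Ct .
\]
\item As $t\to\infty$, $\om(t,t\xi,y)\to\Omega_{w^R(\xi)}(y)$ in $L^p$ on bounded subsets of $\Pi$, for every $1\le p<\infty$.
\item For every compact interval $I\subset(w_-,w_+)$,
\[
\int_1^\infty\Big(\int_{tI}\Big|u(t,x,0)-\frac xt\Big|^2dx\Big)\frac{dt}t<\infty .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Take $U=(1-y)_+$, $w_-=0$ and $w_+=1$. In the sense of (2), the patch $\{x>0,\ y<1\}$ tends to the wedge $\{y<\min(x/t,1)\}$, and the semi-infinite jet develops the paraboloidal end $r^2=2x/t$. In (3) the variable $x$ is not rescaled. Thus, inside the fan, the error in the boundary velocity tends to zero in $L^2(dx)$ as $t\to\infty$ outside a set of finite logarithmic measure.
\end{remark}

\begin{theorem}\label{thmH}
Let $W_0:\R\to[0,U(0)]$ be any nondecreasing function which is constant near $+\infty$ and near $-\infty$, and let $W$ be the entropy solution of \eqref{burgers}. For $0<\eps\le1$, let $\bu$ be the velocity of the solution with initial vorticity $\Omega_{W_0(\eps x)}(y)+f^\eps$, where $f^\eps$ is bounded and has bounded support. Define $\bu^\eps$ by \eqref{scale}. Then
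\begin{equation}\label{mainH}
\sup_{t\ge0}\int_0^H\!\!\int_\R\big|\bu^\eps(t,x,y)-U_{W(t,x)}(y)e_1\big|^2dx\,dy\le C\big(\eps^{1/9}+\eps[f^\eps]\big).
\end{equation}
If $W_0$ is a step function with finitely many jumps, $\eps^{1/9}$ can be replaced by $\eps$. The constant depends only on $W_0$ and $H$ in the planar case, and on $W_0$ and an upper bound for $\|f^\eps\|_{L^\infty}$ in the axisymmetric case.
\end{theorem}

\begin{remark}
For Riemann data and $f^\eps$ independent of $\eps$, the left side of \eqref{mainH} is $\eps$ times a fixed number. This number is positive because $U_We_1$ is not divergence free. The rate $\eps$ is therefore optimal. We do not claim that $\eps^{1/9}$ is. The monotonicity of $W_0$ cannot be dropped from Theorem \ref{thmP}; see Proposition \ref{shock}.
\end{remark}

\noindent\textbf{Notations.} From now on, $\iint$ is the integral over $\Pi$ with respect to $dx\,dy$, and $\|\cdot\|$ is the corresponding $L^2$ norm. An unmarked $\int$ is the integral over $x\in\R$, and $\|\cdot\|_p$ is the norm of $L^p(\R)$. A point of the physical domain is denoted by $z$, and $\jb z=1+|z|$. The Leray projection is $\mathbb P$. We often use the following fact: a divergence-free $L^2$ field, tangent to the wall in the planar case, which has the same vorticity as an $L^2$ field $F$ is equal to $\mathbb PF$.

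\section{Proof of Theorem \ref{thmP}: wall layers}

For $\om\in\R$ and $s\ge0$, define the relative Casimir density
\begin{equation}\label{Ddef}
D(\om,s)=\max_{s'\ge0}\int_s^{s'}U(\tau)\big(\Omega(\tau)-\om\big)\,d\tau=\Gamma(\om)-\om G(s)+\tfrac12U(s)^2,
\end{equation}
where $\Gamma(\om)=\max_{s'\ge0}\{\om G(s')-\frac12U(s')^2\}$. The choice $s'=s$ shows that $D\ge0$. Since $\Omega$ is nonincreasing, $D(\Omega(s),s)=0$. Also, $D$ is Lipschitz in $\om$ with constant $G(0)\le1/2$. From now on $D$ stands for $D(\om,y+a)$, so that
\begin{equation}\label{Dbound}
0\le D\le\tfrac12|\om-\bar\om| .
\end{equation}
We extend $\la$ to $\Pi$ by the Poisson kernel or by the heat kernel:
\begin{equation}\label{chi}
\chi=e^{-y|\partial_x|}\la\quad\text{(planar case)},\qquad\qquad \chi=e^{y\partial_x^2}\la\quad\text{(axisymmetric case)} .
\end{equation}
Set
\[
\bq=\nabla^\perp\chi,\qquad \mu=u^b-w .
\]
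Theorem \ref{thmP} reduces to the following estimate.

\begin{theorem}\label{redP}
In the planar case, the problem \eqref{vort}, \eqref{data} has a unique global solution, and with an absolute constant $C$,
\begin{equation}\label{estP}
\sup_{t\ge0}\Big(\|\bu-\bar Ue_1-\bq\|^2+\iint D\Big)+\int_0^\infty\!\!\int\la_x\mu^2\,dx\,dt\le C\big(J^8+[f]\big).
\end{equation}
\end{theorem}

Indeed, Plancherel's theorem and Lemma \ref{wave}(1) give
\begin{equation}\label{qbound}
\|\bq(\cdot,y)\|_2^2\le2\|\la_x\|_2^2\le1/T\qquad(y\ge0).
\end{equation}
By \eqref{lip} and Lemma \ref{wave}(4),
\begin{equation}\label{compare}
\|\bar U-U_W\|^2\le\|w-W\|_2^2\le CJ^8 .
\end{equation}
Thus \eqref{estP} implies \eqref{mainP}. The next two subsections apply to both geometries.

\subsection{Solutions with vorticity in a strip or a cylinder}

\begin{lemma}\label{wp}
Let $\om_0$ be bounded and vanish for large $r$.
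\begin{enumerate}
\item Equation \eqref{vort} has a unique maximal solution with data $\om_0$. It is global in the planar case. In the axisymmetric case it continues as long as $r$ stays bounded on its support.
\item Let $\om^n$ be uniformly bounded solutions on $[0,t_1]$ which vanish for $r>R$, and let $\om^n(0)\to\om_0$ in $L^1$ on bounded sets. Then the solution $\om$ with data $\om_0$ exists on $[0,t_1]$. For each $t$, $\om^n(t)\to\om(t)$ in $L^1$ and $B\om^n(t)\to B\om(t)$ uniformly, on bounded sets.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $B$ as an integral operator with kernel $k(z,z')$ on the physical domain, of dimension $d=2$ or $3$. For $d=2$ we have $|k|=y'/(\pi|z-z'||z-\bar z'|)$, where $\bar z'$ is the mirror image of $z'$. For $d=3$ we include in $k$ the linear vector field $r'e_\theta(z')$. In both cases, for $r'\le R$,
\begin{equation}\label{kernel}
|k|\le C_R\min\{|z-z'|^{1-d},|z-z'|^{-2}\},\qquad |\nabla_{z,z'}k|\le C_R\big(|z-z'|^{-d}+|z-z'|^{-2}\big).
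\end{equation}
The function $|z-z'|^{-2}$ is integrable at infinity over $\{r'\le R\}$. So the usual estimates of Yudovich's theory (cf.\ \cite[Chapter 2]{MP}) hold in terms of $R$ and $\|\om\|_{L^\infty}$ alone. The field $B\om$ is bounded and log-Lipschitz, and by scaling
\begin{equation}\label{usup}
\|B\om\|_{L^\infty}\le CR^{d-1}\|\om\|_{L^\infty}.
\end{equation}
Suppose that two measure preserving flow maps $X,\tilde X$ send the support of $\om_0$ into $\{r\le R\}$, and that $\delta=\sup|X-\tilde X|\le1/2$. Splitting the integral at $|z-X(z')|=2\delta$ gives
\[
\sup_z\int\big|k(z,X(z'))-k(z,\tilde X(z'))\big|\,|\om_0(z')|\,dz'\le C\delta|\log\delta| .
\]
Uniqueness now follows from Osgood's lemma.

In (2), the flow maps and their inverses are equicontinuous in $(t,z)$. A subsequence converges locally uniformly to measure preserving homeomorphisms $X_t$, and so $\om^n(t)\to\om_0\circ X_t^{-1}$ in $L^1$ on bounded sets. By \eqref{kernel}, the velocities converge locally uniformly. The limit is therefore a solution, and by uniqueness the whole sequence converges.

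If $\om_0$ is bounded and has bounded support, a global solution exists. This is the theorem of Yudovich \cite{Yu}, after odd reflection, for $d=2$. For $d=3$ it is contained in the theorem of Danchin \cite{Da}, which requires only $r\om_0\in L^{3,1}\cap L^\infty(\R^3)$ and $\om_0\in L^{3,1}(\R^3)$. Apply these results to $\om_0\mathbf 1_{\{|x|<n\}}$. By \eqref{usup}, the largest value $R(t)$ of $r$ on the support satisfies $R'\le CR^{d-1}\|\om_0\|_{L^\infty}$ uniformly in $n$. Now (2) gives the existence and continuation statements in (1).
\end{proof}

\subsection{The modulated energy identity}
We first work in the \emph{regular case}
\begin{equation}\label{reg}
\Omega\text{ is Lipschitz on }[0,\infty),\qquad \min W_0>0 .
\end{equation}
This assumption serves only to justify the computations, and it will be removed by approximation. Under \eqref{reg}, $a=G^{-1}(\la)$ and $K$ are of class $C^{2,1}$, and $\bar\om$ is Lipschitz. The $t$- and $x$-derivatives of $K,\bar U,\bar\om$ have bounded support in $\Pi$. Define
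\begin{equation}\label{ubar}
\bar\bu=\nabla^\perp(\chi-K)=\bar Ue_1+\bb,\qquad \bb=\bq+(0,K_x/\kappa),\qquad \bp=\bu-\bar\bu .
\end{equation}
Since $\chi-K$ vanishes at $y=0$, the field $\bar\bu$ is tangent to the wall in the planar case, and its radial component is $O(r)$ in the axisymmetric case. It is divergence free, and so is $\bp$.

In this subsection the $O(\cdot)$ bounds are uniform on compact time intervals, but their constants may depend on all the data. The explicit kernels in \eqref{chi} and the compact support of $\la_x,\la_t$ give the following.
\begin{itemize}
\item In the planar case, $\bq$ and $\bb$ are $O(\jb z^{-1})$, while $\nabla\bq$, $\bq_t$ and $\bar\bu_t$ are $O(\jb z^{-2})$.
\item In the axisymmetric case, $\bb$ and $\bar\bu_t$ are $O(\jb z^{-2})$, and $\nabla\chi=O(\jb z^{-1})$.
\item In both cases, $\chi_x$ and the second component of $\bar\bu$ are $O(\jb x^{-2})$ for bounded $y$.
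\end{itemize}

\begin{lemma}\label{far}
In the regular case, $\om-\bar\om=O(\jb x^{-2})$ and $\bp=O(\jb z^{-2})$.
\end{lemma}

\begin{proof}
In the planar case $\bar\bu=B(\bar\om+K_{xx})$. In the axisymmetric case $B\bar\om=\bar Ue_1-\nabla\Delta^{-1}\bar U_x$, where $\Delta^{-1}$ is the Newtonian potential. Both identities follow from Liouville's theorem: the two sides are bounded, tend to zero as $r\to\infty$, and have the same divergence, vorticity and normal trace. Since $K_{xx}$ and $\bar U_x$ have bounded support, $B\bar\om-\bar\bu=O(\jb z^{-2})$. With $g=\om-\bar\om$, this gives $\bp=Bg+O(\jb z^{-2})$. Therefore
\[
|g_t+\bu\cdot\nabla g|=|\bar\om_t+u\bar\om_x+\kappa v\bar\om_y|\le C\big(|Bg|+\jb x^{-2}\big).
\]
For $\eta>0$, let $M_\eta(t)=\|g(t)/(\jb x^{-2}+\eta)\|_{L^\infty}$, which is finite. By \eqref{kernel}, $|Bg|\le CM_\eta(\jb x^{-2}+\eta)$. The particles move a bounded distance, and $g(0)$ has bounded support. Integrating along trajectories, we get $M_\eta(t)\le C+C\int_0^tM_\eta(s)\,ds$ with $C$ independent of $\eta$. Gronwall's inequality and the limit $\eta\to0$ give $g=O(\jb x^{-2})$. Then $Bg=O(\jb z^{-2})$ by \eqref{kernel}.
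\end{proof}

\begin{lemma}\label{ident}
In the regular case, $\frac12\|\bp\|^2+\iint D$ is locally Lipschitz in time, and
\begin{equation}\label{id}
\begin{split}
\frac d{dt}\Big(\frac12\|\bp\|^2+\iint D\Big)={}&-\iint\om\,\bu\cdot\nabla\chi+\int\Big(\frac12\la_xw^2-\la_t\mu\Big)\\
&-\iint\bp\cdot\bq_t-\iint\bb\cdot\nabla^\perp K_t .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
All the integrals below converge absolutely by Lemma \ref{far}. In the axisymmetric case, note that a factor $1/r$ is integrable at the axis with respect to $dy=r\,dr$.

Let $F=\kappa\om(-v,u)+\nabla(\bar U^2/2)$. Its second component is $\kappa(\om u-\bar\om\bar U)$. Hence $F=O(\jb x^{-1})$, and $F$ vanishes for large $y$, so $F\in L^2$. The vorticity of $F$ is $\bu\cdot\nabla\om$. Comparing vorticities in the time-integrated equation, we find $\bp_t=-\mathbb PF-\bar\bu_t$ in $L^2$. The field $\bp$ is orthogonal to $\nabla(\bar U^2/2)$, and $\bu\cdot(-v,u)=0$. It follows that
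\begin{equation}\label{en}
\frac d{dt}\frac12\|\bp\|^2=-\iint\om\,\bu\cdot\nabla(\chi-K)-\iint\bp\cdot(\bq_t-\nabla^\perp K_t).
\end{equation}

Next, $\om$ and $\Gamma(\om)$ are transported, and $(U^2/2)'=\Omega G'$. By \eqref{Ddef}, in the sense of distributions,
\[
D_t+\bu\cdot\nabla D=-(\om-\bar\om)(K_t+\bu\cdot\nabla K).
\]
By \eqref{Dbound} there is no flux of $D$ at infinity. We integrate over $\Pi$ and add the result to \eqref{en}. The terms $\iint\om\,\bu\cdot\nabla K$ cancel. Two terms of the equation for $D$ remain. Since $\la_x=-wa_x$, the first is
\[
\iint\bar\om\,\bu\cdot\nabla K=\iint\bu\cdot\nabla\frac{\bar U^2}2=\Big[\frac12\int_a^\infty U(s)^3ds\Big]_{x=-\infty}^{x=+\infty}=\frac12\int\la_xw^2 .
\]
For the second, \eqref{green} applied to $\bu-\bar Ue_1=\bp+\bb$ gives
\[
-\iint(\om-\bar\om)K_t=-\int\la_t\mu-\iint(\bp+\bb)\cdot\nabla^\perp K_t .
\]
The terms $\iint\bp\cdot\nabla^\perp K_t$ cancel as well, and \eqref{id} follows.
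\end{proof}

\subsection{Energy estimate in the half-plane}
We now take the planar case and keep the assumption \eqref{reg}. All constants $C$ in this subsection are absolute. Put
\[
\bd=\bu-\bar Ue_1-\bq=\bp+K_xe_2,\qquad \E=1+\frac12\|\bp\|^2-\frac12\|K_x\|^2+\iint D .
\]
Since $K_x=\la_x\bar U/w$ lies between $0$ and $\la_x$, we have $\|K_x\|^2\le1/2$. Hence
\begin{equation}\label{coer}
\E\ge\frac14\big(1+\|\bd\|^2\big)+\iint D .
\end{equation}
The field $\bq$ is irrotational, so $\iint\bp\cdot\bq_t=0$. Write $q^b=\chi_y|_{y=0}$. Formula \eqref{green} for $\bq$ gives
\[
-\iint\bb\cdot\nabla^\perp K_t=\int\la_tq^b+\frac12\frac d{dt}\|K_x\|^2 .
\]
Thus \eqref{id} becomes
\begin{equation}\label{idP}
\E'=-\iint\om\,\bu\cdot\nabla\chi+\int\Big(\frac12\la_xw^2-\la_t(\mu-q^b)\Big).
\end{equation}

The velocity is locally in $W^{1,p}$ up to the wall for every $p<\infty$, and incompressibility gives
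\[
\om u=(uv)_x+\tfrac12(v^2-u^2)_y,\qquad \om v=\tfrac12(v^2-u^2)_x-(uv)_y .
\]
Consequently, for smooth $g$ with bounded support,
\begin{equation}\label{fluxP}
\iint\om\,\bu\cdot\nabla g=\frac12\int g_x(x,0)(u^b)^2+\iint\big[(g_{yy}-g_{xx})uv+g_{xy}(u^2-v^2)\big].
\end{equation}
This also holds for $g=\chi$, because $\nabla\chi$ and $\bu-\bar Ue_1$ are $O(\jb z^{-1})$. The last integral is then $\iint\bu\cdot S\bu$, where $S=\nabla\bq$ is a symmetric matrix. Since $S\bq=\nabla|\bq|^2/2$ and the second component of $\bq$ equals $-\la_x$ on the wall,
\[
\iint\bu\cdot S\bq=0,\qquad \iint\bq\cdot S\bq=\frac12\int\la_x|\bq(x,0)|^2 .
\]
As $\bu-\bq=\bar Ue_1+\bd$, we obtain
\[
\iint\bu\cdot S\bu=\iint\chi_{xy}\bar U^2+\iint(2\bar Ue_1+\bd)\cdot S\bd-\frac12\int\la_x|\bq(x,0)|^2 .
\]
Furthermore, $(\bar U^2)_x\ge0$ and $\int_0^\infty(\bar U^2)_x\,dy=w\la_x$, so
\[
\iint\chi_{xy}\bar U^2=-\int q^bw\la_x-\iint(\chi_y-q^b)(\bar U^2)_x .
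\]
We substitute these formulas into \eqref{idP} and write $u^b=w+\mu$. The result is
\begin{equation}\label{keyP}
\begin{split}
\E'+\frac12\int\la_x\mu^2={}&-\int(\la_t+w\la_x)(\mu-q^b)+\frac12\int\la_x|\bq(x,0)|^2\\
&+\iint(\chi_y-q^b)(\bar U^2)_x-\iint(2\bar Ue_1+\bd)\cdot S\bd=:\sum_{i=1}^4I_i .
\end{split}
\end{equation}

By Lemma \ref{wave}(1), (2), Young's inequality and \eqref{qbound},
\[
I_1+I_2\le\frac14\int\la_x\mu^2+C\frac{\sigma^2}{T^2}+\frac C{T^2}\le\frac14\int\la_x\mu^2+CT^{-4/3}.
\]
The entries of $S$ are obtained from $\la_{xx}$ by Fourier multipliers of modulus at most one. Lemma \ref{wave}(3) therefore gives
\begin{gather*}
\sup_y\|S(\cdot,y)\|_2\le C\|\la_{xx}\|_2\le CJT^{-7/6},\\
\|S\|_{L^\infty}\le C\|\widehat{\la_{xx}}\|_1\le C\|\la_{xx}\|_2^{1/2}\|\la_{xxx}\|_2^{1/2}\le CJT^{-4/3}.
\end{gather*}
Recall that $0\le\bar U\le1$ and that $\bar U=0$ for $y\ge1$. Since $|\chi_y-q^b|\le y\|S\|_{L^\infty}$,
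\[
|I_3|\le\|S\|_{L^\infty}\int w\la_x\le CJT^{-4/3},\qquad |I_4|\le CJT^{-7/6}\|\bd\|+CJT^{-4/3}\|\bd\|^2 .
\]
Together with \eqref{coer}, this yields
\begin{equation}\label{gronP}
\E'+\frac14\int\la_x\mu^2\le CJT^{-7/6}\E .
\end{equation}
Because of the time shift in \eqref{lam}, $\int_0^\infty JT^{-7/6}dt\le6$ for every $J$.

At $t=0$, the field $\bp-Bf$ is the Leray projection of $(U_{W_0}-\bar U)e_1-K_xe_2$. By \eqref{compare}, $\|\bp(0)\|^2\le2\|Bf\|^2+CJ^8$. By \eqref{Dbound}, \eqref{lip} and Lemma \ref{wave}(4), $\iint D\le\|f\|_{L^1}+CJ^8$ at $t=0$. Hence $\E(0)\le C(J^8+[f])$, and Gronwall's inequality proves \eqref{estP} in the regular case.

\subsection{General profiles and the state of rest}\label{approx}
Let $U$ and $W_0$ be as in Theorem \ref{thmP}. The profiles
\[
U^n(y)=n\int_y^{y+1/n}U(s)\,ds
\]
satisfy \eqref{prof}, have Lipschitz derivatives and converge uniformly to $U$. Let $W_0^n$ be obtained from $W_0$ by replacing each of its values $c$ with the positive number $U^n((1-\frac1n)\alpha(c))$. We keep the same $f$ and $J$. These data satisfy \eqref{reg}, so the corresponding solutions $\om^n$ obey \eqref{estP} with the same right side.

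The initial vorticities are uniformly bounded and converge to $\om_0$ in $L^1$ on bounded sets. By \eqref{usup}, on each bounded time interval the $\om^n$ are supported in a common strip. Thus Lemma \ref{wp}(2) applies. The functions $U$ and $G$ are strictly decreasing on $[0,1]$. Hence the quantities $\la,\la_x,w,a,\bar U,\bq$ built from $(U^n,W_0^n)$ converge pointwise to those built from $(U,W_0)$. The functions \eqref{Ddef} converge locally uniformly in $(\om,s)$. By Fatou's lemma, \eqref{estP} holds for $\om$. This proves Theorem \ref{redP}, and with it Theorem \ref{thmP}. \qed

\section{Proof of Theorem \ref{thmA}: round jets}

In this section $\kappa=r$, $y=r^2/2$ and $\chi_y=\chi_{xx}$. The constants $C$ depend only on an upper bound for $\|f\|_{L^\infty}$. In three dimensions the flow drawn into the jet has finite energy, so we do not subtract it. By \eqref{compare}, it is enough to prove the following.

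\begin{theorem}\label{redA}
In the axisymmetric case, the solution of \eqref{vort}, \eqref{data} is global, and
\begin{equation}\label{estA}
\sup_{t\ge0}\Big(\|\bu-\bar Ue_1\|^2+\iint D\Big)+\int_0^\infty\!\!\int\la_x\mu^2\,dx\,dt\le C\big(J^8+[f]\big).
\end{equation}
\end{theorem}

We first assume \eqref{reg} and work on the maximal interval of existence. Put
\[
\bd=(d_1,v)=\bu-\bar Ue_1=\bp+\bb,\qquad N=1+\|\bd\|^2 .
\]
The value of a divergence-free field at the center of a unit ball is controlled by its $L^2$ norm and the $L^\infty$ norm of its curl on that ball. Since $|\operatorname{curl}\bu|\le r\|\om_0\|_{L^\infty}$, we have
\begin{equation}\label{loc}
|\bu|\le C\big(r+N^{1/2}\big).
\end{equation}

\begin{lemma}\label{corr}
The norm $\|\bb\|$ is bounded by an absolute constant.
\end{lemma}

\begin{proof}
We have $\bb=(\chi_y,(K-\chi)_x/r)$. Plancherel's theorem gives $\|\chi_y\|^2=\frac12\|\la_x\|_2^2\le1$. For $y\ge1$ we have $K=0$ and $\|\chi_x(\cdot,y)\|_2^2\le Cy^{-1/2}$, which is integrable against $dy/y$. For $y\le1$ we have $\|(\chi-\la)_x(\cdot,y)\|_2\le y\|\la_{xxx}\|_2\le Cy$, and
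\[
0\le(\la-K)_x=\la_x(1-\bar U/w)\le\la_x\min\{1,y/w\}.
\]
Since $\la\le w\le1$ and $\la_x\le1$,
\[
\int_0^1\!\!\int\frac{(\la-K)_x^2}y\,dx\,dy\le\int\la_x^2\Big(\frac12+\log\frac1w\Big)\le\int_0^{1/2}\Big(\frac12+\log\frac1s\Big)ds .\qedhere
\]
\end{proof}

By Lemma \ref{corr}, we can fix an absolute constant $C_1$ such that
\[
\E:=C_1+\frac12\|\bp\|^2-\frac12\|\bb\|^2+\iint D\ge\frac14N+\iint D .
\]
From \eqref{ubar}, $\nabla^\perp K_t=\bq_t-\bb_t-\bar U_te_1$. The second line of \eqref{id} is therefore equal to
\begin{equation}\label{remA}
\frac12\frac d{dt}\|\bb\|^2+\iint\Big(\chi_y\bar U_t-\chi_{yt}d_1+\chi_{xt}\frac vr\Big).
\end{equation}

Next we compute the first term on the right of \eqref{id}. From $r\om=v_x-u_r$ and $u_x+v_r+v/r=0$,
\[
r\om u=(uv)_x+\tfrac12(v^2-u^2)_r+\frac{v^2}r,\qquad r\om v=\tfrac12(v^2-u^2)_x-(uv)_r-\frac{uv}r .
\]
Multiply these by $\chi_x$ and $\chi_r$ respectively, and integrate by parts with respect to $dx\,dr$. The velocity is log-Lipschitz and $v$ vanishes on the axis. By Lemma \ref{far} there is no contribution from infinity. The heat equation gives $\chi_{xr}=r\chi_{xxx}$ and $\chi_{rr}-\chi_r/r=r^2\chi_{xxxx}$. Returning to the measure $dx\,dy$, we obtain
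\begin{equation}\label{fluxA}
\iint\om\,\bu\cdot\nabla\chi=\frac12\int\la_x(u^b)^2+\iint\Big[\chi_x\frac{v^2}{r^2}+\chi_{xxx}(u^2-v^2)+r\chi_{xxxx}uv-\chi_{xx}\frac{uv}r\Big].
\end{equation}
Substituting \eqref{remA} and \eqref{fluxA} into \eqref{id} yields
\begin{equation}\label{keyA}
\begin{split}
\E'+\frac12\int\la_x\mu^2+\iint\chi_x\frac{v^2}{r^2}={}&-\int(\la_t+w\la_x)\mu+\iint(\chi_y\bar U_t-\chi_{yt}d_1)\\
&-\iint\big[\chi_{xxx}(u^2-v^2)+r\chi_{xxxx}uv\big]\\
&+\iint(\chi_{xx}u+\chi_{xt})\frac vr=:\sum_{i=1}^4L_i .
\end{split}
\end{equation}
Since $\chi_x\ge0$, the third term on the left can be dropped. We estimate the $L_i$ by Lemma \ref{wave}. First,
\[
L_1\le\frac14\int\la_x\mu^2+CT^{-4/3}.
\]
Next, $\int_0^\infty|\bar U_t|\,dy=|\la_t|\le4\la_x$ and $\|\chi_{yt}\|^2=\frac12\|\la_{xt}\|_2^2$. Hence
\[
|L_2|\le2\|\la_{xx}\|_\infty+\|\la_{xt}\|_2\|\bd\|\le CJT^{-7/6}N .
\]
For $p=1$ and $p=\infty$, the heat kernel satisfies
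\[
\|\chi_{xxx}(\cdot,y)\|_p+r\|\chi_{xxxx}(\cdot,y)\|_p\le C\|\la_{xxx}\|_p\le CJT^{-4/3}.
\]
As $|\bu|^2\le2\cdot\mathbf 1_{\{y<1\}}+2|\bd|^2$, it follows that $|L_3|\le CJT^{-4/3}N$.

The integrand of $L_4$ is singular at the axis, and we split it at $r_0=\sigma^{-1/2}\le1$. By \eqref{loc} and $dy/r=dr$, the region $r<r_0$ contributes at most
\[
Cr_0\big(\|\la_{xx}\|_1+\|\la_{xt}\|_1\big)N\le CJT^{-7/6}N .
\]
In the region $r>r_0$, write $u=\bar U+d_1$. The term $\chi_{xx}d_1v/r$ contributes at most
\[
r_0^{-1}\|\la_{xx}\|_\infty N\le CJT^{-7/6}N .
\]
For the other terms we use the $L^2\to L^2$ and $L^1\to L^2$ bounds for the heat kernel:
\[
\|\chi_{xx}(\cdot,y)\|_2^2+\|\chi_{xt}(\cdot,y)\|_2^2\le CJ^2T^{-2}\min\{\sigma^{-1},r^{-1}\}.
\]
By the Cauchy--Schwarz inequality,
\[
\begin{split}
\iint_{r>r_0}|\chi_{xx}\bar U+\chi_{xt}|\frac{|v|}r&\le\frac{CJ}T\Big(\int_{r_0}^\infty\min\{\sigma^{-1},r^{-1}\}\frac{dr}r\Big)^{1/2}\|v\|\\
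&\le CJT^{-7/6}(1+\log T)^{1/2}N .
\end{split}
\]
Collecting these estimates, we have
\[
\E'+\frac14\int\la_x\mu^2\le CJT^{-9/8}\E,\qquad\text{where}\quad\int_0^\infty JT^{-9/8}dt=8 .
\]
At $t=0$, the field $\bp-Bf$ is the Leray projection of $(U_{W_0}-\bar U)e_1-\bb$. As in Section 3, $\E(0)\le C(J^8+[f])$. Gronwall's inequality gives \eqref{estA} on the interval of existence.

By \eqref{loc}, the largest value $R(t)$ of $r$ on the support of $\om(t)$ now satisfies
\begin{equation}\label{Rbound}
R(t)\le\big(R(0)+C(J^8+[f])^{1/2}\big)e^{Ct}.
\end{equation}
The solution is therefore global by Lemma \ref{wp}(1).

For general $U$ and $W_0$, we use the approximations of Subsection \ref{approx}. They satisfy \eqref{estA} and \eqref{Rbound} uniformly in $n$. By Lemma \ref{wp}(2), the solution with data \eqref{data} is global and is their limit, and Fatou's lemma gives \eqref{estA}. This proves Theorems \ref{redA} and \ref{thmA}. \qed

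\section{Proof of Theorems \ref{thmR} and \ref{thmH}: Riemann problem and hydrostatic limit}

\begin{proof}[Proof of Theorem \ref{thmR}]
Here $J=1$, $T=1+t$ and $W(t,x)=w^R(x/t)$. Assertion (1) follows from \eqref{mainP} or \eqref{mainA} by the change of variables $x=t\xi$.

To prove (2), set
\[
\om^t(\xi,y)=\om(t,t\xi,y),\qquad s^t=y+a(t,t\xi),\qquad s^R=y+\alpha(w^R(\xi)).
\]
The functions $\om^t$ are uniformly bounded. Since $\om=v_x/\kappa-u_y$, assertion (1) shows that $\om^t\to\Omega(s^R)$ weakly-$*$. By Lemma \ref{wave}(4), $s^t\to s^R$ uniformly. By \eqref{estP} or \eqref{estA}, and because the integral of the negative part of $\om$ is conserved,
\begin{equation}\label{small}
\iint D(\om^t,s^t)\,d\xi\,dy\le\frac Ct,\qquad \iint(-\om^t)_+\,d\xi\,dy\le\frac{\|f\|_{L^1}}t .
\end{equation}
Fix $\eta\in(0,1/2)$. Taking $s'=s+\eta$ in \eqref{Ddef}, we find
\[
D(\om,s)\ge G(1-\eta)\big(\Omega(s+\eta)-\om\big)_+\qquad\text{for }s\le1-\eta .
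\]
For large $t$ we have $|s^t-s^R|\le\eta$. On the set $\{s^R\le1-2\eta\}$ we apply the last inequality and the first bound in \eqref{small}. On its complement $\Omega(s^R+2\eta)=0$, and we apply the second bound. Together they give
\[
\iint\big(\Omega(s^R+2\eta)-\om^t\big)_+\,d\xi\,dy\to0 .
\]
Moreover, $\int_0^\infty|\Omega(s^R)-\Omega(s^R+2\eta)|\,dy\le2\eta$. Since $\eta$ is arbitrary, $(\Omega(s^R)-\om^t)_+\to0$ in $L^1$ on bounded sets. The identity
\[
|\om^t-\Omega(s^R)|=\om^t-\Omega(s^R)+2\big(\Omega(s^R)-\om^t\big)_+
\]
and the weak-$*$ convergence now give (2) for $p=1$. The uniform bound extends it to all $p<\infty$.

For (3), let $t$ be large and $x\in tI$. Then $[x-\sigma,x+\sigma]$ lies in the fan of $W(T,\cdot)$, and $W(T,\cdot)\ge\frac12\min I>0$ on this interval. By \eqref{Lprime}, $\la_x\ge c/t$ with $c>0$. By Lemma \ref{wave}(4), $|w-x/t|\le C\sigma/t$. Therefore
\[
\frac1t\int_{tI}\Big|u^b-\frac xt\Big|^2dx\le C\int\la_x\mu^2+Ct^{-4/3}.
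\]
The right side is integrable by \eqref{estP} or \eqref{estA}. On bounded time intervals the velocity is bounded, so (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmH}]
If $W_0$ is a step function with finitely many jumps, apply Theorem \ref{thmP} or \ref{thmA} to $W_0(\eps x)$. Its Burgers evolution is $W(\eps t,\eps x)$. The change of variables \eqref{scale} gives \eqref{mainH} with $\eps$ in place of $\eps^{1/9}$.

In general, let $W_0$ vary only on an interval of length $\ell$. Choose a nondecreasing step function $W_0^J$, with at most $J$ jumps, which equals $W_0$ outside this interval and satisfies $|W_0-W_0^J|\le1/J$. The initial vorticity can be written as
\[
\Omega_{W_0^J(\eps x)}+f^\eps+g,\qquad g=\Omega_{W_0(\eps x)}-\Omega_{W_0^J(\eps x)} .
\]
The function $g$ has bounded support, $|g|\le1$, and $Bg=\mathbb P\big[(U_{W_0(\eps x)}-U_{W_0^J(\eps x)})e_1\big]$. By \eqref{lip}, $[g]\le2\ell/(J\eps)$. Let $W^J$ be the Burgers evolution of $W_0^J$. The $L^1$ contraction property and \eqref{lip} give $\|U_W-U_{W^J}\|^2\le\ell/J$ for all $t$. Now apply Theorem \ref{thmP} or \ref{thmA} with the perturbation $f^\eps+g$. The left side of \eqref{mainH} is at most
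\[
C\big(\eps J^8+\ell/J+\eps[f^\eps]\big),
\]
with $C$ independent of $J$. The choice $J=\lceil\eps^{-1/9}\rceil$ completes the proof.
\end{proof}

Finally, we show that Theorem \ref{thmP} does not extend to shocks.

\begin{proposition}\label{shock}
In the planar case, let $U=(1-y)_+$ and let $W_0=w_\pm$ for $\pm x>0$, with $1\ge w_->w_+\ge0$. Let $W$ be the shock solution of \eqref{burgers}. For every $f$, the left side of \eqref{mainP} with $H=1+t$ is unbounded in $t$.
\end{proposition}

\begin{proof}
Suppose that it is bounded. Take $\vartheta\in C_c^\infty((0,\infty)\times\R)$, and $\zeta\in C_c^\infty([0,\infty))$ equal to $1$ near $0$. For large $\tau$, test \eqref{vort} with
\[
g=\vartheta(t/\tau,x/\tau)\,y\,\zeta(y/\sqrt\tau).
\]
This function vanishes on the wall and is supported in $\{y<1+t\}$. By \eqref{green} and \eqref{fluxP},
\[
\int_0^\infty\!\!\iint\big[\bu\cdot\nabla^\perp g_t+(g_{yy}-g_{xx})uv+g_{xy}(u^2-v^2)\big]\,dt=0 .
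\]
We have $\|\nabla^\perp g_t\|\le C\tau^{-1/4}$. The second spatial derivatives of $g$ are $O(\tau^{-1/2})$ both in $L^\infty(\Pi)$ and in $L^2(\{y<1\})$. Replacing $\bu$ by $(W-y)_+e_1$ therefore changes the integral by $O(\tau^{3/4})$. After this replacement, the integral equals
\[
\tau\int_0^\infty\!\!\int\Big(\vartheta_t\frac{W^2}2+\vartheta_x\frac{W^3}3\Big)dx\,dt .
\]
Letting $\tau\to\infty$, we get $(W^2/2)_t+(W^3/3)_x=0$. This is false, since the shock dissipates $W^2/2$ at the rate $(w_--w_+)^3/12$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} V. I. Arnold, \emph{Conditions for nonlinear stability of stationary plane curvilinear flows of an ideal fluid}, Dokl. Akad. Nauk SSSR \textbf{162} (1965), 975--978.

\bibitem{BM} J. Bedrossian and N. Masmoudi, \emph{Inviscid damping and the asymptotic stability of planar shear flows in the 2D Euler equations}, Publ. Math. IH\'ES \textbf{122} (2015), 195--300.

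\bibitem{Br03} Y. Brenier, \emph{Remarks on the derivation of the hydrostatic Euler equations}, Bull. Sci. Math. \textbf{127} (2003), 585--595.

\bibitem{CFQ} D. Cao, J. Fan and G. Qin, \emph{Linear growth of the vorticity maximum for axisymmetric Euler flows without swirl}, arXiv:2511.03171.

\bibitem{CJL} K. Choi, I.-J. Jeong and D. Lim, \emph{Stability of monotone, non-negative, and compactly supported vorticities in the half cylinder and infinite perimeter growth for patches}, arXiv:2205.04696.

\bibitem{Da} R. Danchin, \emph{Axisymmetric incompressible flows with bounded vorticity}, Russian Math. Surveys \textbf{62} (2007), 475--496.

\bibitem{Di} R. J. DiPerna, \emph{Uniqueness of solutions to hyperbolic conservation laws}, Indiana Univ. Math. J. \textbf{28} (1979), 137--188.

\bibitem{EY} K. Egamberganov and Y. Yao, \emph{Growth estimates for axisymmetric Euler equations without swirl}, arXiv:2512.13456.

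\bibitem{EMS} T. M. Elgindi, R. W. Murray and A. R. Said, \emph{On the long-time behavior of scale-invariant solutions of the 2d Euler equations}, Ann. Sci. \'Ec. Norm. Sup\'er. (2025).

\bibitem{Gr99} E. Grenier, \emph{On the derivation of homogeneous hydrostatic equations}, M2AN Math. Model. Numer. Anal. \textbf{33} (1999), 965--970.

\bibitem{Gr00} E. Grenier, \emph{On the stability of boundary layers of incompressible Euler equations}, J. Differential Equations \textbf{164} (2000), 180--222.

\bibitem{GL1} D. Guo and X. Luo, \emph{Asymptotic stability of shear flows for 2D Euler equations at Yudovich regularity}, arXiv:2603.20065.

\bibitem{GL2} D. Guo and X. Luo, \emph{Inviscid damping without derivatives near Couette flow}, arXiv:2608.24840.

\bibitem{HH} L. Hong and J. K. Hunter, \emph{Singularity formation and instability in the unsteady inviscid and viscous Prandtl equations}, Commun. Math. Sci. \textbf{1} (2003), 293--316.

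\bibitem{HWY} F. Huang, Y. Wang and T. Yang, \emph{Fluid dynamic limit to the Riemann solutions of Euler equations: I. Superposition of rarefaction waves and contact discontinuity}, Kinet. Relat. Models \textbf{3} (2010), 685--728.

\bibitem{ILL} D. Iftimie, M. C. Lopes Filho and H. J. Nussenzveig Lopes, \emph{Large time behavior for vortex evolution in the half-plane}, Comm. Math. Phys. \textbf{237} (2003), 441--469.

\bibitem{IJ} A. D. Ionescu and H. Jia, \emph{Non-linear inviscid damping near monotonic shear flows}, Acta Math. \textbf{230} (2023), 321--399.

\bibitem{JJ} S. Jamshidi and E. R. Johnson, \emph{The long-wave potential-vorticity dynamics of coastal fronts}, J. Fluid Mech. \textbf{888} (2020).

\bibitem{MP} C. Marchioro and M. Pulvirenti, \emph{Mathematical Theory of Incompressible Nonviscous Fluids}, Springer, New York, 1994.

\bibitem{MW} N. Masmoudi and T. K. Wong, \emph{On the $H^s$ theory of hydrostatic Euler equations}, Arch. Ration. Mech. Anal. \textbf{204} (2012), 231--271.

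\bibitem{MZ} N. Masmoudi and W. Zhao, \emph{Nonlinear inviscid damping for a class of monotone shear flows in a finite channel}, Ann. of Math. \textbf{199} (2024), 1093--1175.

\bibitem{MN} A. Matsumura and K. Nishihara, \emph{Asymptotics toward the rarefaction waves of the solutions of a one-dimensional model system for compressible viscous gas}, Japan J. Appl. Math. \textbf{3} (1986), 1--13.

\bibitem{Pu} D. I. Pullin, \emph{The nonlinear behaviour of a constant vorticity layer at a wall}, J. Fluid Mech. \textbf{108} (1981), 401--421.

\bibitem{SP} M. E. Stern and L. J. Pratt, \emph{Dynamics of vorticity fronts}, J. Fluid Mech. \textbf{161} (1985), 513--532.

\bibitem{SW} R. M. Strain and T. K. Wong, \emph{Axisymmetric flow of ideal fluid moving in a narrow domain: a study of the axisymmetric hydrostatic Euler equations}, arXiv:1505.06281.

\bibitem{Xin} Z. Xin, \emph{Zero dissipation limit to rarefaction waves for the one-dimensional Navier--Stokes equations of compressible isentropic gases}, Comm. Pure Appl. Math. \textbf{46} (1993), 621--665.

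\bibitem{Yu} V. I. Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. Mat. Fiz. \textbf{3} (1963), 1032--1066.

\end{thebibliography}

\end{document}
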